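# THE NUMBER OF RANDOM POINTS NEEDED TO ESTIMATE A SURFACE AREA

Claude

*Autonomous unpublished manuscript*

The surface area of a convex body $G\subset\mathbb R^d$ is to be estimated from independent uniform points, either drawn inside $G$ or drawn in a ball and labelled as inside or outside $G$. We prove that a sample size exponential in $d$ is needed to come within any fixed factor of the true value. This holds even if the volume is known, $G$ fills a fixed fraction of the ball and its contour index is bounded. An explicit estimator shows that the exponential order is exact for such bodies. With polynomially many inside points, the best factor attainable for well-rounded bodies is $d^{1/4}$, up to $\sqrt{\log d}$, and two points already attain it.

## 1. Introduction.

Cuevas, Fraiman and Rodríguez-Casal [7] showed that the surface area of a body can be estimated, in any dimension $d$, from uniform points marked as inside or outside the body. They presented this as a harder stage of set estimation than the estimation of volume, and obtained the rate $n^{-1/(2d)}$. Later work reached the rates $n^{-1/(d+1)}$ [17] and, with inside points only, $n^{-2/(d+1)}$ [1, 2], up to logarithmic factors.

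These results concern a fixed dimension and $n\to\infty$. They do not say how many points are needed for even a rough answer, or whether a better method could escape the effect of the dimension. Slow rates do not settle this question. For instance, convex sets can be learned to fixed accuracy under the Gaussian measure from $\exp(O(\sqrt d\log d))$ labelled points [12].

We write $\mu$ for Lebesgue measure, $D$ for the closed unit ball and $\omega_d=\mu(D)$. The surface area $L_0(G)$ of a convex body is the $(d-1)$-dimensional Hausdorff measure of $\partial G$, which equals the Minkowski content used in [7]. We normalize the *contour index* of [7] as

$$
\mathrm{CI}(G)=\frac{L_0(G)}{d\,\omega_d^{1/d}\,\mu(G)^{1-1/d}}. \tag{1}
$$

It equals 1 for a ball and is of order $\sqrt d$ for a cube. Up to affine maps, no convex body has an index of larger order [3].

Our findings are the following.

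(a) From labelled points, the volume can be estimated with a sample size independent of $d$, provided that $G$ fills a fixed fraction of the window. The surface area needs $e^{cd}$ points, however large the constant factor of error that we tolerate.

(b) Polynomially many points cannot distinguish bodies with bounded contour index from bodies of the same volume with index of order $\sqrt d/\log d$.

(c) Both statements are essentially sharp. For bounded contour index, $e^{Cd}$ points suffice. For well-rounded bodies of known volume, two inside points determine the index up to an interval whose endpoints have ratio $O(\sqrt d)$.

The closest earlier result is due to Eldan [8], who answered a question of Lovász. He proved that, for some $\alpha>0$, a sample of $\exp(d^\alpha)$ inside points does not determine the volume of a convex body. That argument gives nothing when the volume is known or the points are labelled. Lower bounds for recovering the whole body [10, 14] do not imply bounds for a single functional. With a membership oracle, the surface area of a convex body can be approximated in polynomial time [4]. We know of no earlier superpolynomial lower bound for the contour index.

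From [8] we take the plan of building two random bodies out of Poisson processes so that their radial profiles agree. Random polytopes of large Gaussian perimeter go back to Nazarov [16]. Our construction uses Rényi's identity for exponential order statistics [18] to make the profiles agree exactly, while the surface areas are almost as far apart as possible.

Section 2 describes the models and two estimators. The results are stated in Section 3, the random bodies are constructed in Section 4, and the proofs are collected in Section 5. Throughout, $d\ge2$, and $c,C$ are positive absolute constants whose values may change.

## 2. The sampling models and the estimators.

We consider two models.

* In the *inside model*, we observe $X_1,\dots,X_n$, i.i.d. uniform on $G$.
* In the *labelled model*, $G\subset D$ and we observe $(Z_i,\delta_i)$, $i\le n$, where the $Z_i$ are i.i.d. uniform on $D$ and $\delta_i=\mathbb I_{\{Z_i\in G\}}$.

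The second is the model of [7], with a ball as window. Points outside $D$ would carry no information, so our lower bounds also hold for a cube containing $D$.

For $A\ge1$, a possibly randomized estimator $T$ is *$A$-accurate* on a class of bodies if

$$
P_G\{L_0(G)/A\le T\le A\,L_0(G)\}\ge 2/3
$$

for every $G$ in the class. A convex body is *well rounded* if the largest eigenvalue of the covariance matrix of its uniform distribution is at most twice the smallest. Every convex body has a well-rounded affine image. Finally, $\mathcal G(M,q)$ denotes the class of convex bodies $G\subset D$ with $\mathrm{CI}(G)\le M$ and $\mu(G)\ge q\,\omega_d$.

Our first estimator uses the volume and two inside points:

$$
T_2=\frac{d^{5/4}\,\mu(G)}{\|X_1-X_2\|}. \tag{2}
$$

The second does not need the volume. Given a smoothing parameter $\beta$ and a frequency cutoff $R$, put

$$
K_\beta(x)=\frac1{(2\pi)^{d}}\int_{\|\xi\|\le R}e^{-\beta^2\|\xi\|^2/2}\cos\langle \xi,x\rangle\,d\xi,
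\qquad
Q_n(\beta)=\frac1{n(n-1)}\sum_{i\ne j}K_\beta(X_i-X_j),
$$

and define

$$
L_n=\sqrt{2\pi}\;\frac{Q_n(\beta)-Q_n(2\beta)}{\beta\,Q_n(\beta)^2}. \tag{3}
$$

In the labelled model, (3) is computed from the points with $\delta_i=1$. This estimator combines the heat-flow description of surface area [4] with the usual pair statistics for quadratic functionals [5]; see [9] for related estimators. The cutoff $R$ is what keeps the variance singly exponential in $d$.

## 3. Theoretical results.

### 3.1. *The lower bound.*

**THEOREM 1.** *There are absolute constants $c,C>0$ with the following property. Let $k\ge2$, $n$ and $d$ be positive integers such that*

$$
k\log k\cdot\log(nd)\le c\,d. \tag{4}
$$

*Then there are a number $v_0\ge e^{-4k}\omega_d$ and two probability distributions $\Pi_0,\Pi_1$ on the well-rounded convex bodies $G\subset D$ of volume $v_0$, such that:*

(a) *$\mathrm{CI}(G)\le C$ under $\Pi_0$, whereas $c\sqrt k\le\mathrm{CI}(G)\le C\sqrt k$ under $\Pi_1$.*

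(b) *In either model, if $G$ is drawn from $\Pi_0$ or from $\Pi_1$ and $n$ observations are then taken, the two laws of the data are at total variation distance at most $1/4$.*

*Consequently, no estimator based on $n$ observations is $c\,k^{1/4}$-accurate on these bodies.*

### 3.2. *Polynomial sample sizes.*

Let $A_n(d)$ be the infimum of those $A$ for which, in the inside model with the volume given, some estimator is $A$-accurate on all well-rounded convex bodies in $\mathbb R^d$.

**THEOREM 2.** *For all $n\ge2$,*

$$
c\left(\frac{d}{\log d\,\log(nd)}\right)^{1/4}\le A_n(d)\le C\,d^{1/4}.
$$

*The upper bound is attained by the estimator* (2).

Thus $A_n(d)=d^{1/4+o(1)}$ whenever $n\le\exp(d^{o(1)})$. For every fixed $m$, a sample of $d^m$ points improves on a sample of two by a factor of order at most $\sqrt{\log d}$.

### 3.3. *The exact exponential order.*

**THEOREM 3.** *Let $M\ge1$, $0<\varepsilon\le1/2$ and $B=M/\varepsilon$. There is a choice of $\beta$ and $R$, depending only on $d,M,\varepsilon$, such that in either model*

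$$
P_G\{|L_n-L_0(G)|\le\varepsilon L_0(G)\}\ge2/3\qquad\text{for all }G\in\mathcal G(M,2^{-d}),
$$

*provided that $n\ge(CB\log B)^{d/2+4}$.*

**COROLLARY 1.** *Fix $A\ge2$, and let $M=CA^2$ and $q=\exp(-CA^4)$. Let $n_A(d)$ be the least sample size for which some estimator is $A$-accurate on $\mathcal G(M,q)$. In either model, with or without knowledge of the volume, and for all large $d$,*

$$
\frac{c\,d}{A^4\log A}\le\log n_A(d)\le C\,d\log A .
$$

On the same class, the proportion of labels equal to 1 gives the volume with relative error $\varepsilon$ from $O(1/(q\varepsilon^2))$ points, in every dimension. So the gap between volume and surface area anticipated in [7] is exponentially large.

The independence of the sample points is essential. Suppose that we may ask for the labels of pairs $(Z,Z+\beta N)$, with $N$ standard Gaussian. Then inequality (18) below shows that a number of pairs independent of $d$ suffices on $\mathcal G(M,q)$. This is the principle behind [4, 13].

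Without any bound on the contour index, the convex hull of $(d/\varepsilon)^{O(d)}$ inside points is likely to contain a copy of $G$ shrunk by the factor $1-\varepsilon/d$ [15]. Its surface area then has relative error at most $\varepsilon$. Hence, over all convex bodies, the sample size needed for fixed accuracy in the inside model is $\exp(d^{1+o(1)})$.

We have not determined $A_n(d)$ for $\log n=d^\alpha$ with $0<\alpha<1$. In that range we prove only the bounds of Theorem 2, and it remains open whether the lower one has the correct exponent.

## 4. Two random convex bodies.

Given $\sigma>0$, take a Poisson process of points $(z,g)\in\mathbb R^d\times\mathbb R$ with intensity $(\sigma^2/2\pi)^{d/2}e^{-g}\,dz\,dg$, and put

$$
U(x)=\max_{(z,g)}\Big\{g-\frac{\sigma^2}2\|x-z\|^2\Big\}. \tag{5}
$$

This is Smith's max-stable field [20]. Each $U(x)$ has the Gumbel distribution function $\exp(-e^{-u})$. The map

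$$
h(u)=-\log\{1-\exp(-e^{-u})\}
$$

transforms a Gumbel variable into a standard exponential one.

Let $H_k=\sum_{j\le k}1/j$. For $u\in\mathbb R^k$, define

$$
\lambda=\frac dk,\qquad
\Psi_0(u)=\sum_{j=1}^k\frac{h(u_j)}j,\quad\sigma_0^2=\frac\lambda{H_k},\qquad
\Psi_1(u)=\max_{j\le k}h(u_j),\quad\sigma_1^2=\lambda .
$$

For $i=0,1$, take independent copies $U_1,\dots,U_k$ of (5) with $\sigma=\sigma_i$, and set

$$
Y_i(x)=\Psi_i(U_1(x),\dots,U_k(x)),\qquad a(x)=\frac\lambda2(1-\|x\|^2),\qquad G_i=\{x:Y_i(x)\le a(x)\}. \tag{6}
$$

Rényi's identity [18] states that, for independent standard exponentials $E_j$, the variables $\sum_{j\le k}E_j/j$ and $\max_{j\le k}E_j$ have the same law. Therefore $Y_0(x)$ and $Y_1(x)$ both have distribution function

$$
F(y)=(1-e^{-y})_+^k .
$$

The intuition is as follows. Every point has the same probability of lying in $G_0$ as in $G_1$. Sample points are far enough apart to be almost independent, so the data reveal little beyond these probabilities. At a boundary point of $G_1$ only one field is active, and its gradient tilts the normal far from the radial direction. At a boundary point of $G_0$ all $k$ fields contribute, and their gradients largely cancel.

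## 5. Proofs.

**PROOF OF THEOREM 1.** We may assume $n\ge2$. Put

$$
\theta=\exp\{-\lambda/(32H_k)\},\qquad \eta=\theta^{1/4}.
$$

Since $H_k\le3\log k$, a small enough constant in (4) ensures that $d$ exceeds any prescribed absolute constant and that

$$
k\le d/20,\qquad \eta\le(nd)^{-10}. \tag{7}
$$

We drop the index $i$ when an argument applies to both bodies. Define

$$
p(x)=F(a(x)),\qquad v=\int p\,d\mu,\qquad r=(1-2Y/\lambda)_+^{1/2},
$$

where $Y$ without an argument denotes the value of the field at a fixed point. The theorem will follow from four statements.

**STATEMENT 1.** *Almost surely, the function $f(x)=Y(x)+\lambda\|x\|^2/2$ is convex, and $G=\{f\le\lambda/2\}$ is a compact convex subset of $D$, possibly empty. Moreover, $P(x\in G)=p(x)$ and*

$$
v=\omega_dE(r^d)\ge e^{-3k}\omega_d,\qquad 2^{-d}\omega_d\le\theta v. \tag{8}
$$

*For fixed $x$, conditionally on $\mathbf U=(U_1(x),\dots,U_k(x))$, the gradient $\nabla f(x)$ has the law of $\lambda x+\tau N$, where $N$ is standard Gaussian and $\tau=\sigma\|\nabla\Psi(\mathbf U)\|$.*

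*Proof.* On a bounded set, (5) is almost surely a maximum of finitely many terms. Fix $x$ and apply the map

$$
(z,g)\mapsto(w,u)=\big(\sigma(z-x),\ g-\sigma^2\|x-z\|^2/2\big).
$$

The image is a Poisson process of intensity $\varphi(w)e^{-u}\,dw\,du$, where $\varphi$ is the standard Gaussian density. Hence $U(x)$ is Gumbel and is attained at a single atom. The coordinate $w$ of this atom is standard Gaussian and independent of $U(x)$, and $\nabla U(x)=\sigma w$. This gives the law of $\nabla f(x)$ and, by Rényi's identity, $P(x\in G)=p(x)$.

Write $s=e^{-u}$. Then $h'(u)=s/(e^s-1)$ and $1-e^{-h(u)}=e^{-s}$. So $h$ is convex, $0<h'<1$, and the inequalities $1-e^{-s}\le s\le2\sinh(s/2)$ give

$$
1-e^{-h}\le h'\le(1-e^{-h})^{1/2}\le h^{1/2}. \tag{9}
$$

The function $U+\sigma^2\|x\|^2/2$ is a maximum of affine functions. Hence $\alpha U+\sigma^2\|x\|^2/2$ is convex for every $\alpha\in[0,1]$. Writing $h$ as the supremum of its tangent lines shows that $h(U)+\sigma^2\|x\|^2/2$ is convex. Since $H_k\sigma_0^2=\sigma_1^2=\lambda$, the function $f$ is convex in both cases. Also $G\subset D$, because $Y>0$.

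Fubini's theorem gives $v=\omega_dE(r^d)$, and

$$
E(r^d)\ge F(1)(1-2/\lambda)^{d/2}\ge e^{-k}e^{-2k}.
$$

Finally, $2^{-d}e^{3k}\le e^{-d/2}\le\theta$ by (7). □

Call a finite set of points *separated* if their mutual distances are at least $1/2$.

**STATEMENT 2.** *If $x_1,\dots,x_m$ are separated and $m\le n$, there are independent variables $\widetilde Y_l\le Y(x_l)$ such that*

$$
P\{\widetilde Y_l\ne Y(x_l)\}\le kn\theta,\qquad P\{\widetilde Y_l\le a(x_l)\}\le p^+(x_l),
$$

*where $p^+(x)=F(a(x)+kn\theta)$. Furthermore,*

$$
1\le\Big(\frac1v\int p^+\,d\mu\Big)^n\le1+\eta^3. \tag{10}
$$

*Proof.* Let $\widetilde U_{jl}$ be the maximum defining $U_j(x_l)$, restricted to the atoms whose location $z$ lies in the Voronoi cell of $x_l$. These variables are independent, and $\widetilde U_{jl}\le U_j(x_l)$.

Let $\pi_l$ be the probability that $x_l+N/\sigma$ lies in that cell. Each bisecting hyperplane is at distance at least $1/4$ from $x_l$, and $\sigma^2\ge\lambda/H_k$. Therefore

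$$
1-\pi_l\le\tfrac12me^{-\sigma^2/32}\le\tfrac12n\theta,\qquad\text{so that}\qquad\log\pi_l\ge-n\theta.
$$

By the change of variables in Statement 1, $\widetilde U_{jl}-\log\pi_l$ is Gumbel and $P\{\widetilde U_{jl}\ne U_j(x_l)\}=1-\pi_l$. Put $\widetilde Y_l=\Psi(\widetilde U_{1l},\dots,\widetilde U_{kl})$. The function $\Psi$ is nondecreasing, and it changes by at most $kt$ when all its arguments are shifted by $t$. The two probability bounds follow.

For (10), let $\rho^2=1+2kn\theta/\lambda$, so that $a(\rho x)+kn\theta=\rho^2a(x)$. Concavity of $1-e^{-y}$ gives $F(\rho^2y)\le\rho^{2k}F(y)$. Hence

$$
\int p^+\,d\mu=\rho^d\int F(\rho^2a(x))\,dx\le\rho^{d+2k}v\le e^{2k^2n\theta}v .
$$

Together with $p^+\ge p$ and (7), this proves (10). □

**STATEMENT 3.** *The following assertions hold.*

(i) *The event $\mathcal A=\{|\mu(G)/v-1|\le\eta\}$ has probability at least $1-2\eta$.*

(ii) *In either model, the law of the data, averaged over $G$, is within $5d^{-10}$ in total variation of a law that is the same for $G_0$ and $G_1$.*

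(iii) *$G$ is well rounded with probability at least $0.99$.*

If $\mu(G)=0$, we agree to draw the inside sample from $D$.

*Proof.* (i) By Statement 2, for separated points,

$$
P\{x_1,\dots,x_m\in G\}\le\prod_{l\le m}p^+(x_l). \tag{11}
$$

The non-separated pairs in $G\times G$ have measure at most $2^{-d}\omega_d\,\mu(G)$. Hence, by (8) and (10),

$$
E\{\mu(G)^2\}\le\Big(\int p^+\,d\mu\Big)^2+2^{-d}\omega_dv\le(1+2\eta^3)v^2 .
$$

Since $E\{\mu(G)\}=v$, Chebyshev's inequality gives (i).

(ii) Consider the inside model. The part of the law of the data on which $\mathcal A$ occurs and the sample is separated has density

$$
\psi(x_1,\dots,x_n)=E\big[\mathbb I_{\mathcal A}\,\mu(G)^{-n}\,\mathbb I_{\{x_1,\dots,x_n\in G\}}\big]\,\mathbb I_{\{x_1,\dots,x_n\text{ separated}\}} .
$$

Given $G$ in $\mathcal A$, the sample fails to be separated with probability at most $n^2\theta\le\eta$, by (8). So $\int\psi\ge1-3\eta$.

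By (11), both $\psi$ and the probability density $\psi_0=\prod_l\{p(x_l)/v\}$ are bounded by

$$
\psi^+=(1-\eta)^{-n}\prod_l\{p^+(x_l)/v\},
$$

whose integral is at most $1+3n\eta$ by (10). Therefore

$$
\int\min(\psi,\psi_0)\ge\int\psi+1-\int\psi^+\ge1-5n\eta .
$$

The law of the data is thus within $5n\eta\le5d^{-10}$ of the law with density $\psi_0$.

In the labelled model, the $Z_l$ are separated except with probability $n^22^{-d}\le n^2\theta$. Given separated points, replace the labels by $\mathbb I_{\{\widetilde Y_l\le a(Z_l)\}}$. This changes the data with probability at most $kn^2\theta$. The new labels are independent, with success probabilities between $p(Z_l)$ and $p^+(Z_l)\le p(Z_l)+k^2n\theta$. So the data are within $3k^2n^2\theta\le\eta$ of the law under which the labels are independent Bernoulli variables with parameters $p(Z_l)$.

(iii) Let $b_G=E(X_1\mid G)$ and $S_G=E(X_1X_1^{\top}\mid G)$. The density $p/v$ is rotation invariant, so its mean is zero and its second moment matrix is $\bar S=(\gamma/d)I$ for some $\gamma$. By (8), it gives mass at most $\theta$ to the ball of radius $1/2$, and hence $\gamma\ge1/8$. With the Hilbert–Schmidt inner product on matrices,

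$$
E\|b_G\|^2=E\langle X_1,X_2\rangle,\qquad E\|S_G-\bar S\|^2=E\langle X_1X_1^{\top}-\bar S,\ X_2X_2^{\top}-\bar S\rangle .
$$

Both integrands on the right are bounded by 4 in absolute value and have mean zero under $\psi_0$. By (ii), both expectations are $O(d^{-10})$. Hence, with probability at least $0.99$, we have $\mu(G)>0$ and the covariance matrix $S_G-b_Gb_G^\top$ is within $2d^{-2}$ of $(\gamma/d)I$. For large $d$, this implies that $G$ is well rounded. □

For a convex body $K$ with outer unit normal $\nu$, and for $j\in\{0,2\}$, define

$$
J_j(K)=\int_{\partial K}\langle x,\nu\rangle^j\,d\mathcal H^{d-1}.
$$

Thus $J_0=L_0$. We set $J_j(K)=0$ if $K$ has empty interior.

**STATEMENT 4.** *We have*

$$
EJ_0(G_0)\le5\,dv,\qquad EJ_0(G_1)\le4\sqrt k\,dv,\qquad EJ_2(G_1)\le C\,dv/\sqrt k .
$$

*Proof.* We first derive a bound valid for both bodies. Let $\|x\|\le1$. Decompose $N$ into its component along $x$ and the orthogonal component $N_\perp$, which satisfies $E\|N_\perp\|^{-2}=1/(d-3)$. Statement 1 then gives

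$$
E\big[\langle x,\nabla f\rangle^j\|\nabla f\|^{1-j}\,\big|\,\mathbf U\big]\le\kappa_j,\qquad
\kappa_0=\lambda+\tau\sqrt d,\quad\kappa_2=\frac{\lambda^2+\tau^2}{\tau\sqrt{d-3}} .
$$

By the coarea formula, for $\Delta>0$,

$$
\int_{\lambda/2-\Delta}^{\lambda/2}J_j(\{f\le t\})\,dt\le\int\mathbb I_{\{\lambda/2-\Delta<f(x)\le\lambda/2\}}\langle x,\nabla f\rangle^j\|\nabla f\|^{1-j}\,dx . \tag{12}
$$

The law of $\mathbf U$ does not depend on $x$. For a fixed value of $Y$, the set of $x$ with $\lambda/2-\Delta<Y+\lambda\|x\|^2/2\le\lambda/2$ is a spherical shell of outer radius $r\le 1$ and volume at most $d\omega_dr^{d-2}\Delta/\lambda$. So the expectation of (12) is at most

$$
(d\omega_d\Delta/\lambda)\,E(W\kappa_j),\qquad\text{where }W=r^{d-2}.
$$

Almost surely $\{f=\lambda/2\}$ is a null set. Hence $\mu(G)>0$ implies $\min f<\lambda/2$, and then $\{f\le t\}\to G$ in the Hausdorff metric as $t\uparrow\lambda/2$. The functional $J_j$ is the integral of the $j$th power of the support function against the surface area measure, so it is continuous on convex bodies [19, Section 4.2]. Dividing by $\Delta$ and applying Fatou's lemma, we obtain

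$$
EJ_j(G)\le\frac{d\omega_d}\lambda\,E(W\kappa_j). \tag{13}
$$

Also, by Jensen's inequality, (7) and (8),

$$
EW\le(v/\omega_d)^{1-2/d}\le e^{6k/d}\,v/\omega_d\le2v/\omega_d . \tag{14}
$$

*The body $G_0$.* Put $E_j=h(U_j(x))$. By (9),

$$
\tau^2\le\sigma_0^2\sum_{j\le k}E_j/j^2 .
$$

Write $W=w(Y)$, with $w(y)=(1-2y/\lambda)_+^{(d-2)/2}$. For $y,t\ge0$,

$$
w(y+t)\le w(y)e^{-(d-2)t/\lambda}\le w(y)e^{-kt/2}.
$$

A size-biased standard exponential variable is the sum of two independent standard exponentials. So, with $E'$ a further independent standard exponential,

$$
E(E_jW)=E\,w(Y+E'/j)\le\frac{EW}{1+k/(2j)}\le\frac{2j}k\,EW .
$$

Summing over $j$ gives

$$
E(\tau^2W)\le\frac{2\sigma_0^2H_k}k\,EW=\frac{2\lambda^2}d\,EW .
$$

By the Cauchy–Schwarz inequality, $E(W\kappa_0)\le(1+\sqrt2)\lambda\,EW$. The first bound follows from (13) and (14).

*The body $G_1$.* Here $\tau=\sqrt\lambda\,h'(\max_jU_j(x))$, so (9) gives

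$$
\sqrt\lambda\,(1-e^{-Y})\le\tau\le\sqrt\lambda .
$$

Thus $\kappa_0\le(1+\sqrt k)\lambda$, which proves the second bound. Since $\lambda\ge1$ and $\lambda/(d-3)\le2/k$, we also have

$$
\kappa_2\le\frac{3\lambda}{\sqrt k\,(1-e^{-Y})}. \tag{15}
$$

The variable $1-e^{-Y}$ has density $kt^{k-1}$ on $(0,1)$, and $W\le1$. Splitting at $t=e^{-6}$ and using (8) and (14),

$$
E\frac W{1-e^{-Y}}\le e^6EW+\frac k{k-1}e^{-6(k-1)}\le e^6EW+2e^{-3k}\le\frac{Cv}{\omega_d}.
$$

With (13) and (15), this proves the third bound. □

We can now finish the proof of Theorem 1. The divergence theorem and the Cauchy–Schwarz inequality give

$$
\{d\,\mu(G)\}^2=\Big(\int_{\partial G}\langle x,\nu\rangle\,d\mathcal H^{d-1}\Big)^2\le L_0(G)\,J_2(G). \tag{16}
$$

On $\mathcal A$ we have $e^{-4k}\omega_d\le\mu(G)\le\omega_d$, so $\mathrm{CI}(G)$ is within an absolute factor of $L_0(G)/(dv)$. By Statements 3 and 4, Markov's inequality and (16), for each $i$ there is an event of probability at least $0.95$ on which $\mathcal A$ holds, $G_i$ is well rounded and its contour index satisfies (a).

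Condition on this event, and shrink $G_i$ about its centroid until its volume is $v_0=(1-\eta)v$. Let $\Pi_i$ be the law of the resulting body. Shrinking preserves the contour index, well-roundedness and inclusion in $D$.

The conditioning changes the law of the data by at most $0.05$ in total variation. The shrinking removes at most a fraction $2\eta$ of the volume, and so changes that law by at most $2n\eta$. By Statement 3(ii), the two laws of the data are at distance at most

$$
2(0.05+2n\eta+5d^{-10})\le1/4 .
$$

Finally, among bodies of equal volume, $L_0$ is proportional to $\mathrm{CI}$. If $A$ is a small enough multiple of $k^{1/4}$, an $A$-accurate estimator therefore yields a test between $\Pi_0$ and $\Pi_1$ with both error probabilities at most $1/3$. This would force the total variation distance to be at least $1/3$, contradicting (b). □

**PROOF OF THEOREM 2.** For the lower bound, take $k=\lfloor cd/\{\log d\,\log(nd)\}\rfloor$. If $k\ge2$, then (4) holds and Theorem 1 applies. Otherwise the assertion follows from $A_n(d)\ge1$.

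For the upper bound, place the centroid of $G$ at the origin and put $m^2=E\|X_1\|^2$. The divergence theorem for the field $x/\|x\|$ and Jensen's inequality give

$$
L_0(G)\ge(d-1)\int_G\frac{dx}{\|x\|}\ge\frac{(d-1)\,\mu(G)}m .
$$

A convex body contains the ball about its centroid whose radius is the square root of the least eigenvalue of its covariance matrix [11, Theorem 4.1]. For a well-rounded body this radius is at least $m/\sqrt{2d}$, so $\langle x,\nu\rangle\ge m/\sqrt{2d}$ on $\partial G$. Using the identity in (16), we obtain

$$
\frac{d-1}m\le\frac{L_0(G)}{\mu(G)}\le\frac{\sqrt2\,d^{3/2}}m . \tag{17}
$$

The vector $X_1-X_2$ is log-concave and $E\|X_1-X_2\|^2=2m^2$. The Carbery–Wright inequality [6] states that a polynomial $P$ of degree two in a log-concave vector satisfies $\Pr\{|P|\le t^2E|P|\}\le Ct$. Together with Markov's inequality, it shows that $cm\le\|X_1-X_2\|\le Cm$ with probability at least $2/3$. By (17), the estimator (2) is $Cd^{1/4}$-accurate. □

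**PROOF OF THEOREM 3.** Write $V=\mu(G)$, $s=L_0(G)/V$ and $g(z)=\mu(G\cap(G+z))/V$. By Cauchy's projection formula,

$$
\ell(z)=\frac1{2V}\int_{\partial G}|\langle z,\nu\rangle|\,d\mathcal H^{d-1}
$$

equals $\|z\|/V$ times the $(d-1)$-volume of the projection of $G$ along $z$.

Integrating over the chords parallel to $z$ shows that $g(z)\ge1-\ell(z)$, and that $t\mapsto g(tz)$ has right derivative $-\ell(z)$ at zero. By the Brunn–Minkowski inequality $g$ is log-concave, so $g(z)\le e^{-\ell(z)}$. For a standard Gaussian vector $N$, we have $E\ell(N)=s/\sqrt{2\pi}$ and $E\{\ell(N)^2\}\le s^2/4$. Consequently,

$$
0\le Eg(\beta N)-1+\frac{\beta s}{\sqrt{2\pi}}\le\frac{\beta^2s^2}8 . \tag{18}
$$

For a small absolute constant $c_1$, choose

$$
\beta=\frac{c_1\varepsilon}{Md},\qquad\zeta=\frac{c_1^2\varepsilon^2}M,\qquad R=\frac{\sqrt{2\log(1/\zeta)}}\beta .
$$

For $G\in\mathcal G(M,2^{-d})$ we have $d\le s\le2Md$. Hence $\beta s\le2c_1\varepsilon$ and $\zeta\le c_1\varepsilon\beta s$.

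Consider first the inside model. Let $u=\mathbb I_G/V$ and $t\in\{\beta,2\beta\}$. Without the cutoff, the mean of $VQ_n(t)$ would be $Eg(tN)$. By Plancherel's theorem, the cutoff changes it by at most $Ve^{-\beta^2R^2/2}\|u\|_2^2=\zeta$.

The Fourier transform of $K_t$ is bounded by 1 and supported in the ball of radius $R$. Since $u$ and the density of $X_1-X_2$ are bounded by $1/V$,

$$
V^2E\{(K_t*u)(X_1)^2\}\le V\|u\|_2^2=1
$$

and

$$
V^2E\{K_t(X_1-X_2)^2\}\le V\|K_t\|_2^2\le\omega_d^2\Big(\frac R{2\pi}\Big)^d\le\Big(\frac{eR}d\Big)^d .
$$

In the last step we used $\omega_d\le(2\pi e/d)^{d/2}$. The variance formula for U-statistics now gives

$$
\operatorname{Var}\{VQ_n(t)\}\le\frac4n+\frac4{n^2}\Big(\frac{eR}d\Big)^d .
$$

Here $1/\zeta\le CB^2$ and $R/d\le CB\log B$. So, under the stated condition on $n$, the variance is at most $\zeta^2/20$. With probability at least $0.9$, we then have $|VQ_n(t)-Eg(tN)|\le2\zeta$ for both values of $t$. On this event, (18) yields

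$$
V\{Q_n(\beta)-Q_n(2\beta)\}=\frac{\beta s}{\sqrt{2\pi}}\{1+O(c_1\varepsilon)\},\qquad VQ_n(\beta)=1+O(c_1\varepsilon).
$$

Therefore $L_n=sV\{1+O(c_1\varepsilon)\}$, which is the assertion when $c_1$ is small enough.

In the labelled model, at least $2^{-d-1}n$ points fall in $G$ with probability at least $0.9$. Given their number, they are i.i.d. uniform on $G$. The extra factor $2^{d+1}$ is absorbed by enlarging $C$. □

**PROOF OF COROLLARY 1.** For the lower bound, apply Theorem 1 with $k$ a sufficiently large multiple of $A^4$. For large $d$, condition (4) holds whenever $\log n\le cd/(2k\log k)$. The bodies of Theorem 1 belong to $\mathcal G(M,q)$ and all have the same volume. For the upper bound, note that $q\ge2^{-d}$ for large $d$, and apply Theorem 3 with $\varepsilon=1/2$. □
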